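\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rep}{\mathfrak{R}}
\newcommand{\ip}[2]{\left\langle #1\,|\,#2\right\rangle}
\DeclareMathOperator*{\LIM}{LIM}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{MRA super-wavelets beyond cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiresolution, super-wavelet, quadrature mirror filter, scaling function, transfer operator, singular measure}

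\begin{abstract}
For any expanding integer matrix, we show that every quadrature mirror filter whose modulus is nonconstant and square-Dini continuous has an orthogonal scaling vector in a finite direct sum of spaces $L^2(\R^d,\nu)$. No assumption is made on the zeros or the cycles of the filter. The summands are indexed by the minimal invariant sets, and the conditions of Cohen and Lawton remain necessary and sufficient for orthogonality. The square-Dini hypothesis cannot be replaced by any weaker modulus of continuity. For arbitrary measurable filters we give a necessary and sufficient condition for the scaling equation to have an orthogonal solution in a function space of this kind.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A multiresolution analysis (MRA) reduces the construction of a wavelet basis to the choice of one periodic function, the filter $m_0$. The quadrature mirror condition on $m_0$ does not by itself make the translates of the scaling function in $L^2(\R)$ orthonormal. The additional conditions needed were found by Cohen \cite{Co90} and Lawton \cite{Law91}.

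Bildea, Dutkay and Picioroaga, building on \cite{Dut04}, showed that orthogonality can be restored by enlarging the space. Their main result \cite[Theorem 3.9]{BDP} concerns a filter on the circle which is \emph{Lipschitz}, has \emph{finitely many zeros}, and has \emph{at least one $m_0$-cycle}. A cycle of length $p$ produces a scaling vector in $L^2(\R)^p$. The sum of these vectors over a family of cycles is orthogonal exactly when the family contains all the cycles (Cohen's condition). Equivalently, the size of the family equals the dimension of the space of continuous harmonic functions (Lawton's condition). The resulting bases are super-wavelets in the sense of Han and Larson \cite{HL}.

Dutkay and Jorgensen \cite{DJ06a,DJ06b} extended the cycle construction to more general dynamical systems. To prove that the cycles suffice, they still need Lipschitz regularity, a cycle, and a transversality condition on the zeros. Without such a condition, invariant sets other than cycles appear, even for polynomial filters in the plane \cite{CR90,CCR96,DJ06a}. Orthogonality in $L^2(\R^d)$ for rough filters is studied in \cite{DGH,Jon18}. In another direction, every filter has an orthogonal scaling vector in an abstract Hilbert space, which can be described as a direct limit or as an $L^2$-space on a solenoid \cite{Jor01,Dut06,BLPRR}. These models do not exhibit the scaling vector as a function on $\R^d$. For certain filters without cycles, such a function was found by passing to Hausdorff measure on an enlarged Cantor set \cite{DJ06c}.

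In this paper we show that the super-wavelets of \cite{BDP} and the fractal wavelets of \cite{DJ06c} are instances of one theorem. We work in the spaces
$$L^2(\R^d,\nu_1;\C^{k_1})\oplus\dots\oplus L^2(\R^d,\nu_q;\C^{k_q}),$$
where the measures $\nu_i$ are periodic. Translation is the ordinary one. Dilation is the ordinary one followed by a unitary matrix depending on the point, which plays the role of the cyclic permutation in \cite{BDP}.

Our main result, Theorem \ref{main}, holds in every dimension and for every expanding integer matrix. It assumes only that $|m_0|$ is nonconstant and that its modulus of continuity satisfies $\int_0^1\omega(s)^2\,ds/s<\infty$. It gives an orthogonal scaling vector in a space of the above form, with $q$ and all $k_i$ finite. There is one summand for each minimal invariant set, and both the Cohen and the Lawton criterion hold. A cycle gives the summand of \cite{BDP}. For polynomial filters the scaling vector is compactly supported, and this property determines it up to equivalence.

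The regularity assumption is optimal. For each concave modulus $\omega$ with $\int_0^1\omega(s)^2\,ds/s=\infty$, Theorem \ref{sharp} gives a filter of scale $3$ with modulus of continuity $O(\omega)$, two zeros and a cycle, for which there is no orthogonal solution at all, even with infinitely many summands. This rests on Theorem \ref{iff}, which decides the existence of an orthogonal solution for every measurable filter. We also show that the cycles alone suffice when there is one and the zero set has Hausdorff dimension zero (Corollary \ref{dimzero}). No positive dimension works for all scales (Example \ref{exdim}).

Several ingredients come from earlier work. The description of continuous harmonic functions by minimal sets goes back, for regular weights, to Conze and Raugi \cite{CR90}. The correspondence between harmonic functions and commutants is from \cite{Jor01,Dut06}. The Hellinger estimate behind the exponent $2$ is familiar from the theory of $g$-measures \cite{JO03,JOP07}. Lemma \ref{phase} adapts the fundamental domain of Dutkay, Jorgensen and Silvestrov \cite{DJS12} and the multipliers of \cite{Wut98}. Extracting a finite-dimensional bundle from an invariant Hilbert--Schmidt field is a classical device of ergodic theory \cite{Zim76}. The new points are the realization on $\R^d$, the finiteness of the multiplicities, and the exact conditions for existence.

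Section \ref{reps} introduces the representations. Section \ref{exist} treats measurable filters, and Section \ref{scal} contains the main theorem. In Section \ref{casc} we characterize convergence of the cascade algorithm. Section \ref{exam} gives examples and proves optimality.

We use the following notation. The matrix $A$ is a $d\times d$ integer matrix whose eigenvalues have modulus greater than $1$. We put $B=A^T$, $N=|\det A|$, $\T^d=\R^d/\Z^d$, and $r\xi=B\xi$ on $\T^d$. Integrals without a specified measure are taken with respect to Haar measure, for which $r$ is ergodic. We write $e_k(\xi)=e^{-2\pi ik\cdot\xi}$, $\tau_tg=g(\cdot-t)$, and $\widehat f(\xi)=\int_{\R^d} f(x)e^{-2\pi ix\cdot\xi}dx$. A continuous function with modulus of continuity $\omega$ is \emph{Dini} if $\int_0^1\omega(s)\,ds/s<\infty$, and \emph{square-Dini} if $\int_0^1\omega(s)^2\,ds/s<\infty$.

\begin{definition}
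The \emph{transfer operator} of $m\in L^\infty(\T^d)$ is
$$R_mf(\xi)=\frac1N\sum_{ry=\xi}|m(y)|^2f(y).$$
We write $L=R_1$. We call $m$ a \emph{filter} if $R_m1=1$, and we call $h$ \emph{harmonic} if $R_mh=h$.

Let $m$ be a filter with $|m|$ continuous. A nonempty closed set $F\subset\T^d$ is \emph{invariant} if $ry\in F$ and $|m|(y)\ne0$ imply $y\in F$. It is \emph{minimal} if it contains no smaller invariant set. An \emph{$m$-cycle} is a periodic orbit of $r$ on which $|m|=\sqrt N$.
\end{definition}

Every invariant set contains a minimal one, distinct minimal sets are disjoint, and $m$-cycles are minimal. With $m^{(0)}=1$ and $m^{(n)}=m\cdot(m\circ r)\cdots(m\circ r^{n-1})$, we have
$$\int f\cdot(g\circ r)=\int g\,Lf,\qquad R_m^nf=L^n(|m^{(n)}|^2f),\qquad L^n\tau_{B^{-n}t}=\tau_tL^n .$$

\section{Spatial wavelet representations}\label{reps}

\begin{definition}
A \emph{wavelet representation} consists of a separable Hilbert space $H$, a unitary $U$, and a normal representation $\pi$ of $L^\infty(\T^d)$ with $U\pi(g)U^{-1}=\pi(g\circ r)$. We put $T_k=\pi(e_k)$. The \emph{correlation function} $h_{v,w}\in L^1(\T^d)$ is defined by $\ip{\pi(g)v}{w}=\int g\,h_{v,w}$, and $h_v=h_{v,v}$.

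A vector $\varphi$ is \emph{refinable} with filter $m$ if $U\varphi=\pi(m)\varphi$. It is \emph{orthogonal} if $h_\varphi=1$, that is, if the vectors $T_k\varphi$ are orthonormal. A \emph{scaling vector} is a refinable vector which is cyclic for $U^{\pm1}$ and $\pi$.
\end{definition}

In the direct integral decomposition of $\pi$ we have $h_{v,w}(\xi)=\ip{v(\xi)}{w(\xi)}$. Hence, almost everywhere,
\begin{equation}\label{corr}
|h_{v,w}|^2\le h_vh_w,\qquad \big|\sqrt{h_v}-\sqrt{h_w}\big|^2\le h_{v-w},\qquad h_{Xv}\le\|X\|^2h_v
\end{equation}
for every $X$ commuting with $\pi$. The covariance relation gives
\begin{equation}\label{trans}
h_{U^{-1}\pi(m)v,\,U^{-1}\pi(m)w}=R_mh_{v,w}.
\end{equation}
We denote by $\mathcal A$ the von Neumann algebra generated by all $U^{-n}\pi(g)U^n$. It is abelian, because the algebras $U^{-n}\pi(L^\infty)U^n$ increase with $n$.

\begin{definition}\label{spatial}
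Let $\nu$ be a locally finite $\Z^d$-periodic measure on $\R^d$ which is equivalent to the measure $\nu_A(S)=\nu(AS)$, and put $\Delta=d\nu/d\nu_A$. Let $\mathcal K$ be a separable Hilbert space, and let $u$ be a measurable $\Z^d$-periodic function whose values are unitaries on $\mathcal K$. On $L^2(\R^d,\nu;\mathcal K)$ define
$$T_kf(x)=f(x-k),\qquad (Uf)(Ax)=\Delta(x)^{1/2}u(x)f(x),\qquad E_tf(x)=e^{2\pi it\cdot x}f(x).$$
We denote this system by $\Rep(\nu,u)$ and call $\dim\mathcal K$ its \emph{multiplicity}. A \emph{spatial representation} is a finite or countable direct sum of such systems.
\end{definition}

These operators are unitary and satisfy
\begin{equation}\label{rel}
UT_kU^{-1}=T_{Ak},\qquad UE_tU^{-1}=E_{B^{-1}t},\qquad E_tT_k=e^{2\pi it\cdot k}T_kE_t .
\end{equation}
Since $T$ is a multiple of the regular representation of $\Z^d$, it extends to a normal representation $\pi$. Thus a spatial representation is a wavelet representation. Moreover $E_t\pi(g)E_t^{-1}=\pi(\tau_tg)$ and $h_{E_tv,E_tw}=\tau_th_{v,w}$.

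\begin{example}\label{cyc}
Let $C=\{\theta_1,\dots,\theta_p\}$ be a periodic orbit with $r\theta_j=\theta_{j+1}$, indices taken modulo $p$, and let $|\alpha_j|=1$. The representation $\Rep_{C,\alpha}$ of \cite{BDP} acts on $L^2(\R^d)^p$ by
$$\widehat{(\pi(g)v)}_j(\xi)=g(\theta_j+\xi)\widehat v_j(\xi),\qquad \widehat{(Uv)}_j(\xi)=\alpha_j\sqrt N\,\widehat v_{j+1}(B\xi).$$
Lift the $\theta_j$ to $\R^d$ and multiply $v_j$ by $e^{2\pi i\theta_j\cdot x}$. Then $\Rep_{C,\alpha}$ becomes $\Rep(\nu,u)$, where $\nu$ is Lebesgue measure and the nonzero entries of $u$ are $u_{j,j+1}(x)=\alpha_je^{2\pi i(B\theta_j-\theta_{j+1})\cdot x}$.
\end{example}

\begin{lemma}\label{model}
On a separable Hilbert space, let $U$ be a unitary, $T$ a unitary representation of $\Z^d$, and $E$ a strongly continuous unitary representation of $\R^d$, satisfying \eqref{rel}. Then $(U,T,E)$ is unitarily equivalent to a spatial representation. If it is irreducible, it is equivalent to a single $\Rep(\nu,u)$.
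\end{lemma}

\begin{proof}
By Stone's theorem, $E_t=\int e^{2\pi it\cdot x}dP(x)$. The relations say that $T_kP(S)T_k^{-1}=P(S+k)$ and $UP(S)U^{-1}=P(AS)$. Decompose the restriction of $P$ to $[0,1)^d$ according to spectral multiplicity, and carry this decomposition to the other cubes by the $T_k$. We obtain a sum of spaces $L^2(\R^d,\nu;\mathcal K)$, with periodic measures and distinct values of $\dim\mathcal K$, on which $T$ and $E$ have the required form.

By uniqueness of the multiplicity decomposition, $U$ preserves each summand and $\nu_A$ is equivalent to $\nu$. Let $U_0$ be the dilation of Definition \ref{spatial} with $u=I$. Then $U_0^{-1}U$ commutes with $P$ and $T$, so it is multiplication by a periodic unitary function.
\end{proof}

\section{Refinable vectors for measurable filters}\label{exist}

\begin{definition}
Let $m$ be a filter and write $m^{(n)}=\sum_ka^{(n)}_ke_k$. We call $m$ \emph{tight} if the probability measures
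$$\sigma_n=\sum_{k\in\Z^d}|a_k^{(n)}|^2\,\delta_{A^{-n}k}\qquad(n\ge0)$$
form a tight family on $\R^d$.
\end{definition}

Thus $m$ is tight when the energy of its subdivision scheme does not escape to infinity. We have
\begin{equation}\label{char}
\int e^{2\pi it\cdot x}d\sigma_n(x)=\ip{\tau_{B^{-n}t}m^{(n)}}{m^{(n)}}.
\end{equation}
Put
$$D_{n,t}=\tau_{B^{-n}t}m^{(n)}-m^{(n)},\qquad \varepsilon(t)=\sup_n\big\|L^n|D_{n,t}|^2\big\|_\infty^{1/2}.$$
A family of probability measures is tight if and only if its characteristic functions are equicontinuous at $0$. So $m$ is tight if and only if $\sup_n\|D_{n,t}\|_2\to0$ as $t\to0$. Note that $\|D_{n,t}\|_2\le\varepsilon(t)$.

\begin{proposition}\label{constr}
If $m$ is tight, there is a spatial representation with an orthogonal refinable vector $\varphi$ with filter $m$. This vector is cyclic for $U^{\pm1},T,E$ together, and $h_{E_t\varphi-\varphi}\le\varepsilon(t)^2$.
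\end{proposition}

\begin{proof}
Fix a Banach limit. On bounded sequences $v=(v_n)_{n\ge0}$ in $L^2(\T^d)$, define the semi-inner product $\LIM_n\ip{v_n}{w_n}$ and the operators
$$(Uv)_n=v_{n+1},\qquad (T_kv)_n=(e_k\circ r^n)\,v_n,\qquad (E_tv)_n=\tau_{B^{-n}t}v_n .$$
Modulo null sequences they are invertible isometries satisfying \eqref{rel}. For $U$ this uses the shift invariance of the Banach limit.

Let $\varphi=(m^{(n)})_n$. Let $\mathcal D$ be the span of its orbit under these operators and their inverses, and let $H$ be the Hausdorff completion of $\mathcal D$. Tightness gives $\|E_t\varphi-\varphi\|\to0$ as $t\to0$. By \eqref{rel}, $E$ is then strongly continuous on $H$. It follows that $H$ is separable, so Lemma \ref{model} applies.

Let $g$ be a trigonometric polynomial. Since $L^n|m^{(n)}|^2=1$ and $m^{(n+1)}=m^{(n)}(m\circ r^n)$, we get
\begin{gather*}
\ip{\pi(g)\varphi}{\varphi}=\int g,\qquad \|U\varphi-\pi(g)\varphi\|=\|m-g\|_2,\\
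\|\pi(g)(E_t\varphi-\varphi)\|^2=\LIM_n\int|g|^2L^n|D_{n,t}|^2\le\varepsilon(t)^2\|g\|_2^2 .
\end{gather*}
These give $h_\varphi=1$, the scaling equation, and the bound on $h_{E_t\varphi-\varphi}$.
\end{proof}

The next lemma shows that the phase of the filter is irrelevant unless $|m|=1$ almost everywhere.

\begin{lemma}\label{phase}
Let $m$ be a filter with $|m|$ not a.e.\ equal to $1$. Let $\varphi$ be an orthogonal refinable vector with filter $m$ in a wavelet representation.
\begin{enumerate}
\item[(a)] For every measurable $\vartheta$ with $|\vartheta|=1$, there is a unitary $w\in\mathcal A$ such that $w\varphi$ is orthogonal and refinable with filter $\vartheta m$.
\item[(b)] If $V_0=\overline{\pi(L^\infty)\varphi}$, then $\bigcap_{n\geq 0}U^nV_0=\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Jensen's inequality gives $-\infty\le\int\log|m|<0$. By the ergodic theorem, $\sum_{n\ge0}|m^{(n)}|^2<\infty$ almost everywhere. So $\T^d$ is, up to a null set, a countable union of sets $K$ with
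\begin{equation}\label{transient}
\sum_{n\ge0}\int_K|m^{(n)}|^2<\infty .
\end{equation}

(a) Fix such a $K$ of positive measure. For $n\in\Z$ put
$$P_n=U^{-n}\pi(\chi_K)U^n,\qquad F_n=\bigvee_{j\ge n}P_j,\qquad F_\infty=\bigwedge_nF_n .$$
These projections lie in $\mathcal A$, and $UF_nU^{-1}=F_{n-1}$. By ergodicity $\bigcup_{j\ge0}r^{-j}K$ has full measure, so $F_n\uparrow1$ as $n\to-\infty$. For $j\ge0$ we have $\|P_j\varphi\|^2=\int_K|m^{(j)}|^2$, so \eqref{transient} gives $F_\infty\varphi=0$. Since $F_\infty$ commutes with $U$, also $F_\infty U\varphi=0$.

Define unitaries $c_n\in\mathcal A$, $n\in\Z$, by $c_0=1$ and $Uc_nU^{-1}=\pi(\vartheta)c_{n-1}$. Put
$$w=F_\infty+\sum_{n\in\Z}c_n(F_n-F_{n+1}).$$
Then $w$ is unitary, and $UwU^{-1}=\pi(\vartheta)w$ on the range of $1-F_\infty$. Hence $Uw\varphi=\pi(\vartheta)wU\varphi=\pi(\vartheta m)w\varphi$. Also $h_{w\varphi}=h_\varphi$, because $w$ commutes with $\pi$.

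(b) Identify $V_0$ with $L^2(\T^d)$. An element $f$ of $U^nV_0$ has the form $m^{(n)}(f_n\circ r^n)$ with $\|f_n\|_2=\|f\|_2$. Therefore $\int_K|f|\le\|m^{(n)}\|_{L^2(K)}\|f\|_2$. If this holds for all $n$, then $f=0$ on every $K$ satisfying \eqref{transient}.
\end{proof}

\begin{theorem}\label{iff}
Let $m_0$ be any filter. Put $m=m_0$ if $|m_0|=1$ a.e., and $m=|m_0|$ otherwise. The following are equivalent:
\begin{enumerate}
\item[(i)] some spatial representation contains an orthogonal refinable vector with filter $m_0$;
\item[(ii)] $m$ is tight.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{constr} and Lemma \ref{phase}(a) show that (ii) implies (i).

Conversely, let $\varphi$ be as in (i), and put $s=B^{-n}t$. The vectors $U^n\varphi=\pi(m_0^{(n)})\varphi$ and $U^nE_t\varphi=E_sU^n\varphi$ have correlation functions $|m_0^{(n)}|^2$ and $\tau_s|m_0^{(n)}|^2$. By \eqref{corr},
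$$\big\|\tau_s|m_0^{(n)}|-|m_0^{(n)}|\big\|_2\le\|E_t\varphi-\varphi\| .$$
So $|m_0|$ is tight. If $|m_0|=1$ a.e., we use instead the identity
$$U^n(E_t\varphi-\varphi)=\pi(\tau_sm_0^{(n)})(E_s\varphi-\varphi)+\pi(\tau_sm_0^{(n)}-m_0^{(n)})\varphi .$$
It gives $\|\tau_sm_0^{(n)}-m_0^{(n)}\|_2\le\|E_t\varphi-\varphi\|+\|E_s\varphi-\varphi\|$. The right side tends to $0$ with $t$, uniformly in $n$.
\end{proof}

\begin{remark}
In this generality we claim neither finite multiplicity nor cyclicity for $U^{\pm1}$ and $\pi$. The vector is a scaling vector for the subrepresentation that it generates. For instance, when $A=2$ the filter $\sqrt2\chi_{[0,1/2)}$ has the solution $\widehat\varphi=\chi_{[0,1)}$, which generates the Hardy space.
\end{remark}

\section{Scaling vectors and the Cohen--Lawton theorem}\label{scal}

We now turn to regular filters. As usual, \emph{high-pass filters} are functions $m_1,\dots,m_{N-1}\in L^\infty(\T^d)$ such that the matrix $N^{-1/2}(m_a(y))_{0\le a<N,\;ry=\xi}$ is unitary for a.e.\ $\xi$. They always exist, by measurable completion of the first row.

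\begin{theorem}\label{main}
Let $m_0$ be a filter such that $|m_0|$ is square-Dini and not identically $1$. Then $m_0$ has finitely many minimal sets $M_1,\dots,M_q$, with $q\geq1$. To each $M_i$ one can attach a representation $\Rep_i=\Rep(\nu_i,u_i)$ of \emph{finite} multiplicity, and a scaling vector $\varphi_i$ for $\Rep_i$ with filter $m_0$, with the following properties.

\smallskip
\noindent{\rm(a)} Each $\Rep_i$ is irreducible under $U,T,E$, and the $\Rep_i$ are pairwise disjoint as wavelet representations. The functions $h_{\varphi_i}$ form a basis of the space of continuous harmonic functions, and $h_{\varphi_i}=\delta_{ij}$ on $M_j$.

\smallskip
\noindent{\rm(b)} For every nonempty $I\subset\{1,\dots,q\}$, the vector $\varphi_I=\bigoplus_{i\in I}\varphi_i$ is a scaling vector for $\Rep_I=\bigoplus_{i\in I}\Rep_i$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\varphi_I$ is orthogonal;
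\item[(ii)] {\bf[Cohen's condition]} every minimal set is one of the $M_i$, $i\in I$;
\item[(iii)] {\bf[Lawton's condition]} $\dim\{h\in C(\T^d): R_{m_0}h=h\}=|I|$.
\end{enumerate}
Given high-pass filters, put $\psi_a=U^{-1}\pi(m_a)\varphi_I$. Then
$$\{U^nT_k\psi_a: n\in\Z,\ k\in\Z^d,\ 1\le a<N\}$$
is a Parseval frame for $\Rep_I$. When {\rm(i)--(iii)} hold, it is an orthonormal basis and $\varphi_I$ generates an MRA.

\smallskip
\noindent{\rm(c)} Suppose $M_i=C=\{\theta_1,\dots,\theta_p\}$ is an $m_0$-cycle. If $m_0$ is Dini, then $\Rep_i=\Rep_{C,\alpha}$ with $\alpha_j=m_0(\theta_j)/\sqrt N$, and
\begin{equation}\label{prod}
\widehat\varphi_{i,j}(\xi)=\prod_{l\ge1}\frac{m_0(\theta_{j-l}+B^{-l}\xi)}{m_0(\theta_{j-l})}.
\end{equation}
Otherwise $\Rep_i=\Rep_{C,1}$, and $|\widehat\varphi_{i,j}|$ is the same product formed with $|m_0|$.

\smallskip
\noindent{\rm(d)} If $m_0$ is a trigonometric polynomial, then all $\varphi_i$ have compact support. Any compactly supported orthogonal scaling vector with filter $m_0$, in any spatial representation, is mapped to $\varphi_1\oplus\dots\oplus\varphi_q$ by a unitary intertwining $U$, $T$ and $E$.
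\end{theorem}

For the rest of this section, put $m=m_0$ if $m_0$ is Dini and $m=|m_0|$ otherwise. Write $R=R_m=R_{m_0}$, and let $\omega$ be the modulus of continuity of $m$. The quantities $\sigma_n$, $D_{n,t}$ and $\varepsilon$ refer to $m$.

\begin{lemma}\label{hell}
\begin{enumerate}
\item[(a)] $\varepsilon(t)\to0$ as $t\to0$.
\item[(b)] For $f\in C(\T^d)$, the sequence $R^nf$ is equicontinuous. A subsequence of its Ces\`aro means converges uniformly to a harmonic function. This limit equals $f$ on each invariant set where $f$ is constant.
\item[(c)] Each minimal set is the support of a probability measure $\lambda$ with $\int Rf\,d\lambda=\int f\,d\lambda$ for all bounded Borel $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $t$. Put $g_n=(\tau_{B^{-n}t}m^{(n)})\,\overline{m^{(n)}}$ and $\kappa_n=L\big((\tau_{B^{-n}t}m)\,\overline m\big)$. Then
\begin{equation}\label{rec}
Lg_n=\kappa_n\,g_{n-1},\qquad L^n|g_n|\le1,\qquad L^n|D_{n,t}|^2=2-2\operatorname{Re}L^ng_n .
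\end{equation}
Hence $|L^ng_n-L^{n-1}g_{n-1}|\le\|1-\kappa_n\|_\infty$. Since $g_0=1$, we get
$$\varepsilon(t)^2\le2\sum_{n\ge1}\|1-\kappa_n\|_\infty .$$
The Cauchy--Schwarz inequality gives $|1-\kappa_n|\le\omega(|B^{-n}t|)$. If $m$ is real, we have the better estimate
\begin{equation}\label{real}
1-\kappa_n=\tfrac12L|\tau_{B^{-n}t}m-m|^2\le\tfrac12\omega(|B^{-n}t|)^2 .
\end{equation}
The norms $\|B^{-n}\|$ decay geometrically. So in both cases the series converges, and its sum tends to $0$ with $t$ by dominated convergence.

(b) With $s=B^{-n}t$ we have $\tau_tR^nf=L^n(|\tau_sm^{(n)}|^2\tau_sf)$. Therefore
$$|\tau_tR^nf-R^nf|\le\|\tau_sf-f\|_\infty+2\varepsilon(t)\|f\|_\infty .$$
The remaining claims follow from the Arzel\`a--Ascoli theorem and the fact that the values of $Rf$ on an invariant set are averages of values of $f$ on that set.

(c) Choose $\xi$ in the minimal set $M$, and let $\lambda$ be a weak limit point of the Ces\`aro means of the measures $f\mapsto R^nf(\xi)$. Then $\lambda$ is stationary and carried by $M$. Suppose $ry\in\operatorname{supp}\lambda$ and $m(y)\neq0$. Every continuous $f\ge0$ with $f(y)>0$ has $Rf(ry)>0$, and so $\int f\,d\lambda>0$. Thus $\operatorname{supp}\lambda$ is invariant, and it equals $M$.
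\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{hell}(a), $m$ is tight. Let $H$ and $\varphi$ be given by Proposition \ref{constr} for $m$. Put $V_n=U^{-n}\overline{\pi(L^\infty)\varphi}$.

\smallskip
\emph{Step 1: $\varphi$ is a scaling vector.}
Let $v=U^{-l}\pi(f)\varphi$ with $f\in L^\infty$. For $n\ge l$ we can write $v=U^{-n}\pi(f_n)\varphi$, where $f_n=m^{(n-l)}(f\circ r^{n-l})$ and $\|f_n\|_2=\|v\|$. With $s=B^{-n}t$ we have $E_tv=U^{-n}\pi(\tau_sf_n)E_s\varphi$. Also
$$\|\pi(\tau_sf_n)(E_s\varphi-\varphi)\|\le\|h_{E_s\varphi-\varphi}\|_\infty^{1/2}\|v\|\le\varepsilon(s)\|v\| .$$
Consequently
\begin{equation}\label{Elim}
E_tv=\lim_{n\to\infty}U^{-n}\pi(\tau_{B^{-n}t}f_n)\varphi .
\end{equation}
So $\overline{\bigcup V_n}$ is invariant under $E$, as well as under $U^{\pm1}$ and $\pi$. It therefore equals $H$.

\smallskip
\emph{Step 2: the commutant.}
Let $\mathcal N$ be the commutant of $T$ and $E$. By \eqref{rel}, $\gamma(X)=U^{-1}XU$ maps $\mathcal N$ into itself. Its fixed algebra $\mathcal M$ is the commutant of $U,T,E$.

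For $X\in\mathcal N$ put $h_X=h_{X\varphi,\varphi}$. Since $\tau_th_X=h_{XE_t\varphi,E_t\varphi}$, formulas \eqref{corr} and \eqref{trans} give
\begin{equation}\label{equi}
\|h_X\|_\infty\le\|X\|,\qquad\|\tau_th_X-h_X\|_\infty\le2\varepsilon(t)\|X\|,\qquad h_{\gamma(X)}=Rh_X .
\end{equation}
In particular $h_X$ has a continuous representative, which we always use.

If $X\in\mathcal M$, then $h_X$ is harmonic. It also determines $X$, by Step 1 and the identity
$$\ip{XU^{-l}\pi(f)\varphi}{U^{-l}\pi(g)\varphi}=\int f\overline g\,h_X .$$

Conversely, let $h$ be continuous and harmonic, and put $X_n=U^{-n}\pi(h)U^n$. For $n\ge l$,
$$\ip{X_nU^{-l}\pi(f)\varphi}{U^{-l}\pi(g)\varphi}=\int f\overline g\,R^{n-l}h=\int f\overline g\,h .$$
So $X_n$ converges weakly to some $X\in\mathcal A$ with $\|X\|\le\|h\|_\infty$ and $h_{X\varphi,\varphi}=h$. This $X$ commutes with $\pi$. It commutes with $U$ because $U^{-1}X_nU=X_{n+1}$. It commutes with $E_t$ because
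$$\|E_tX_nE_t^{-1}-X_n\|\le\|\tau_{B^{-n}t}h-h\|_\infty\to0 .$$

Thus $X\mapsto h_X$ is an isometry from $\mathcal M$ onto the space of continuous harmonic functions, and $\mathcal M\subset\mathcal A$ is abelian. By \eqref{equi} the unit ball of this space is compact, so the space has finite dimension $q\ge1$.

Let $p_1,\dots,p_q$ be the minimal projections of $\mathcal M$. The functions $h_i=h_{p_i}=h_{p_i\varphi}$ form a basis of the continuous harmonic functions. They are nonnegative, have maximum $1$, and sum to $1$. Each $p_iH$ is irreducible, so by Lemma \ref{model} it has the form $\Rep_i=\Rep(\nu_i,u_i)$. Since $p_i\in\mathcal A\cap\mathcal M$, the $p_i$ are central in the von Neumann algebra generated by $U$ and $\pi$. Hence the $\Rep_i$ are disjoint.

\smallskip
\emph{Step 3: the minimal sets.}
The $q$ sets $\{h_i=1\}$ are nonempty, closed and pairwise disjoint. They are invariant because $h_i\le1$ is harmonic. Choose a minimal set $M_i$ in each of them. Then $h_i=\delta_{ij}$ on $M_j$.

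Suppose there were another minimal set $M$. Apply Lemma \ref{hell}(b) to a continuous function equal to $1$ on $M$ and to $0$ on all the $M_i$. We get a nonzero continuous harmonic function vanishing on every $M_i$. This is impossible, since the $h_i$ form a basis.

\smallskip
\emph{Step 4: the multiplicities are finite.}
Fix $i$, and write $\Rep_i=\Rep(\nu,u)$ with fibre $\mathcal K$. The algebra $p_i\mathcal Np_i$ consists of the bounded measurable fields $X:\T^d\to B(\mathcal K)$, modulo $\nu$-null sets. On it,
$$\gamma(X)(x)=u(x)^*X(Ax)u(x).$$
Let $\lambda$ be the measure on $M_i$ from Lemma \ref{hell}(c), and put $\Phi(X)=\int h_X\,d\lambda$. Since $h_i=1$ on $M_i$, the functional $\Phi$ is a state on $p_i\mathcal Np_i$. By \eqref{equi}, $\Phi\circ\gamma=\Phi$.

The state $\Phi$ is normal. Indeed, if a bounded net $X_\beta$ converges weakly to $X$, then the Fourier coefficients of $h_{X_\beta}$ converge to those of $h_X$. By the equicontinuity in \eqref{equi}, $h_{X_\beta}\to h_X$ uniformly.

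We may therefore write
$$\Phi(X)=\int_{\T^d}\tr\big(\rho(x)X(x)\big)\,d\mu(x).$$
Here $\mu\ll\nu$ is a probability measure. The operator $\rho(x)$ is positive with trace $1$ on the set $S=\{d\mu/d\nu>0\}$, and we put $\rho=0$ off $S$. Applying $\Phi\circ\gamma=\Phi$ to scalar fields shows that $\mu$ is invariant under $x\mapsto Ax$. Applying it to $\rho$ itself gives
$$\int\|\gamma(\rho)\|_{HS}^2\,d\mu=\int\|\rho\|_{HS}^2\,d\mu=\Phi(\rho)=\Phi(\gamma(\rho))=\int\tr\big(\rho\,\gamma(\rho)\big)\,d\mu .$$
Hence $\int\|\gamma(\rho)-\rho\|_{HS}^2\,d\mu=0$. That is, $\gamma(\rho)=\rho$ $\nu$-a.e.\ on $S$.

Choose $\delta>0$ so small that the spectral projection $Q=\chi_{[\delta,1]}(\rho)$ is nonzero. Each $Q(x)$ has rank at most $1/\delta$. We have $\gamma(Q)=Q$ on $S$ and $Q=0$ off $S$, so $\gamma(Q)\ge Q$. The projections $\gamma^n(Q)$ therefore increase to a nonzero $\gamma$-invariant projection, whose fibres have rank at most $1/\delta$. This projection belongs to $\mathcal M$, so it equals $p_i$. Thus $\dim\mathcal K\le1/\delta$.

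\smallskip
\emph{Step 5: cycles.}
Let $M_i=C$ be a cycle, and put $\alpha_j=m(\theta_j)/\sqrt N$. The product \eqref{prod}, formed with $m$, converges locally uniformly. This is clear if $m$ is Dini. If $m\ge0$, then $m$ vanishes at the other points of $r^{-1}(r\theta_j)$, and the filter identity gives
$$0\le1-m(\theta_j+s)/\sqrt N\le1-m(\theta_j+s)^2/N\le\omega(|s|)^2 .$$
Denote the products by $\widehat\varphi_{C,j}$. They are continuous and equal to $1$ at the origin.

For a sequence $v\in\mathcal D$, in the notation of Proposition \ref{constr}, define
$$\widehat{(\Theta v)}_j(\xi)=\lim_{n\to\infty}\frac{v_n(\theta_{j-n}+B^{-n}\xi)}{m^{(n)}(\theta_{j-n})}.$$
For $v=\varphi$ the limit is $\widehat\varphi_{C,j}(\xi)$. Direct substitution shows that the operators $U^{\pm1}$, $T_k$, $E_t$ preserve the existence of the limits, and that $\Theta$ transforms them into the corresponding operators of $\Rep_{C,\alpha}$.

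The denominator has modulus $N^{n/2}$. For a ball $K\subset\R^d$ and large $n$, the sets $\theta_{j-n}+B^{-n}K$ embed disjointly in $\T^d$. Fatou's lemma then gives $\|\Theta v\|^2\le\liminf\|v_n\|_2^2\le\|v\|^2$. So $\Theta$ extends to an intertwining contraction from $H$ to $\Rep_{C,\alpha}$, and $\Theta\varphi=\varphi_C$.

In $\Rep_{C,\alpha}$, the operator $U^{-n}\pi(g)U^n$ multiplies $\widehat v_j(\xi)$ by $g(\theta_{j-n}+B^{-n}\xi)$. Take $g=h_l$ and let $n\to\infty$. By Steps 2 and 3, $\Theta p_l=\delta_{il}\Theta$. Since $\Theta^*\Theta\in\mathcal M$, it follows that $\Theta^*\Theta=cp_i$ with $0\le c\le1$. Now
$$c\,h_i=h_{\varphi_C}\ge|\widehat\varphi_{C,1}(\cdot-\theta_1)|^2$$
almost everywhere near $\theta_1$. By continuity, $c=1$. Thus $\Theta$ is isometric on $p_iH$.

It remains to see that $\Theta$ is onto. The maps $(j,\xi)\mapsto\theta_{j-n}+B^{-n}\xi\in\T^d$, $n\ge0$, separate the points of $\Z_p\times\R^d$. So in $\Rep_{C,\alpha}$ the algebra $\mathcal A$ consists of all bounded multipliers on $\Z_p\times\R^d$. The range of $\Theta$ is therefore the space of vectors whose Fourier transforms are carried by some set $\Sigma$. This set is invariant under the bijection $(j,\xi)\mapsto(j+1,B\xi)$. It contains a neighbourhood of $\Z_p\times\{0\}$, because $\varphi_C$ is in the range. Hence $\Sigma$ has full measure. We use $\Theta$ to identify $\Rep_i$ with $\Rep_{C,\alpha}$ and $p_i\varphi$ with $\varphi_C$.

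\smallskip
\emph{Step 6: proof of {\rm(a)}, {\rm(b)} and {\rm(c)}.}
If $m=m_0$, put $w=1$. Otherwise let $w\in\mathcal A$ be the unitary from Lemma \ref{phase}(a) for which $w\varphi$ has filter $m_0$. Define $\varphi_i=p_iw\varphi$.

The vector $w\varphi$ is cyclic, since every closed subspace invariant under $U^{\pm1}$ and $\pi$ is invariant under $w^*$. Hence each $\varphi_I$ is a scaling vector with filter $m_0$, and $h_{\varphi_I}=\sum_{i\in I}h_i$. This proves (a) and the equivalence in (b). In $\Rep_{C,\alpha}$ the operator $w$ is a unimodular Fourier multiplier, so (c) follows from Step 5.

Let $I=\{1,\dots,q\}$, and now form the spaces $V_n$ from $w\varphi$. They increase and have dense union. By Lemma \ref{phase}(b) their intersection is $\{0\}$. The maps $g\mapsto m_a\,(g\circ r)$, $0\le a<N$, are isometries of $L^2(\T^d)$ whose ranges form an orthogonal decomposition. So the vectors $T_k\psi_a$, $1\le a<N$, form an orthonormal basis of $V_1\ominus V_0$, and their dilates form one of $H$. For general $I$, apply the projection $\sum_{i\in I}p_i$. It commutes with $U$ and $\pi$, and it maps this basis to the stated Parseval frame.

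\smallskip
\emph{Step 7: proof of {\rm(d)}.}
Here $m=m_0$ and $w=1$. By \eqref{Elim} and \eqref{char}, $\ip{E_t\varphi}{\varphi}=\lim_n\int e^{2\pi it\cdot x}d\sigma_n$. Therefore
\begin{equation}\label{limit}
\sigma_n\longrightarrow\sum_{i=1}^q\|\varphi_i(x)\|^2\,d\nu_i(x)\quad\text{weakly}.
\end{equation}
If $m_0=\sum_{k\in\Lambda}a_ke_k$ with $\Lambda$ finite, then $\sigma_n$ is carried by $A^{-1}\Lambda+\dots+A^{-n}\Lambda$. These sets are uniformly bounded, so the $\varphi_i$ have compact support.

Let $\varphi'$ be another compactly supported orthogonal scaling vector with filter $m_0$. The map $U^{-n}\pi(g)\varphi'\mapsto U^{-n}\pi(g)\varphi$ preserves inner products, so it extends to a unitary intertwining $U$ and $\pi$. The function $h_{E_s\varphi'-\varphi'}$ is a trigonometric polynomial whose degree is bounded independently of $s$. Its coefficients have modulus at most $\|E_s\varphi'-\varphi'\|^2$, so it tends to $0$ uniformly as $s\to0$. Hence \eqref{Elim} holds for $\varphi'$ as well, and the unitary intertwines $E$.
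\end{proof}

The next corollary says when Lebesgue measure and the cycles are enough. Together with Theorem \ref{main}, it contains \cite[Theorem 3.9]{BDP}.

\begin{corollary}\label{dimzero}
Let $m_0$ be as in Theorem \ref{main}, with at least one $m_0$-cycle. The sum of the scaling vectors attached to all $m_0$-cycles is orthogonal if and only if every minimal set is a cycle. This holds whenever the zero set $Z$ of $|m_0|$ has Hausdorff dimension $0$, in particular when $Z$ is countable.
\end{corollary}

\begin{proof}
The first assertion is contained in Theorem \ref{main}. Let $M$ be a minimal set which is not a cycle. We show that $\dim_HZ>0$. The set $M\cap r^{-1}M$ is invariant, so $rM\subset M$. Put $W_l=N^{-l}|m^{(l)}|^2\le1$.

We claim that $\beta:=\max_MW_l<1$ for some $l$. Otherwise the compact set $K=\{y\in M:W_l(y)=1\text{ for all }l\}$ is nonempty, and $rK\subset K$. The map $r$ is injective on $K$, because two points of one fibre cannot both have $W_1=1$. So $r$ is a positively expansive homeomorphism of $\bigcap_nr^nK$. A compact metric space carrying such a homeomorphism is finite \cite{CK06}. Then $M$ contains an $m_0$-cycle, contrary to minimality. This proves the claim.

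Let $\lambda$ be the measure on $M$ from Lemma \ref{hell}(c). If a Borel set $S$ has diameter less than $\|B\|^{-nl}$, then $r^{nl}$ is injective on $S$. Hence
$$\lambda(S)=\int R^{nl}\chi_S\,d\lambda\le\beta^n .$$
Thus $\lambda(S)\le C(\operatorname{diam}S)^a$ for some $a>0$, and $\lambda$ vanishes on sets of dimension $0$.

Since there is a cycle, $M\ne\T^d$. Backward orbits of $r$ are dense, so there is a point $y\notin M$ with $ry\in M$. Let $O$ be an open neighbourhood of $y$ disjoint from $M$. Invariance gives $O\cap r^{-1}M\subset Z$. So $rZ$ contains the nonempty relatively open set $rO\cap M$, and $\lambda(rZ)>0$. As $r$ is Lipschitz, $\dim_HZ>0$.
\end{proof}

\section{The cascade algorithm}\label{casc}

For filters satisfying its hypotheses, \cite[Theorem 4.1]{BDP} gives a sufficient condition for convergence of the cascade algorithm. In the setting of Theorem \ref{main} there is a necessary and sufficient one. Put $\varphi=\varphi_1\oplus\dots\oplus\varphi_q$.

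\begin{theorem}
Let $\psi$ be a vector for which $f=h_{\varphi-\psi}$ is continuous. Then $(U^{-1}\pi(m_0))^n\psi\to\varphi$ in norm if and only if $f$ vanishes on $M_1\cup\dots\cup M_q$.
\end{theorem}

The continuity assumption is automatic when $m_0$ is a trigonometric polynomial and $\psi$ has compact support.

\begin{proof}
By \eqref{trans}, $\|\varphi-(U^{-1}\pi(m_0))^n\psi\|^2=\int R^nf$. The functions $R^nf$ are nonnegative and equicontinuous. So along any subsequence, their integrals tend to $0$ if and only if the functions tend to $0$ uniformly.

Suppose the algorithm converges, and let $\lambda$ be the measure on $M_i$ from Lemma \ref{hell}(c). Then $\int f\,d\lambda=\int R^nf\,d\lambda\to0$, so $f=0$ on $M_i$.

Conversely, suppose $f$ vanishes on all the $M_i$. The harmonic limit in Lemma \ref{hell}(b) then vanishes on all the $M_i$, so it is $0$. Hence $\liminf\int R^nf=0$, and so $\liminf\|R^nf\|_\infty=0$. The sequence $\|R^nf\|_\infty$ is nonincreasing, so it tends to $0$.
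\end{proof}

\section{Examples and optimality}\label{exam}

\begin{example}
Let $d=1$, $A=N$, and $m_0=\sum_{j=0}^{N-1}a_je_j$, where $\sum|a_j|^2=1$ and at least two coefficients are nonzero. The limit in \eqref{limit} is the Bernoulli measure under which the base $N$ digits are independent with probabilities $|a_j|^2$. For $N=3$ and $a=(1,0,1)/\sqrt2$ it is the Cantor measure of \cite{DJ06c}. Unless all $|a_j|$ are equal, it is singular. By Theorem \ref{main}(d), singular measures are then unavoidable for compactly supported orthogonal scaling vectors.
\end{example}

\begin{example}
In the plane, minimal sets other than cycles occur for low-pass polynomial filters. Take $A=2I$ and
$$m_0(\xi)=\frac{1+e^{-6\pi i\xi_1}}{\sqrt2}\Big(\cos\big(2\pi\xi_1+\tfrac\pi4\big)+\sin\big(2\pi\xi_1+\tfrac\pi4\big)e^{-2\pi i\xi_2}\Big).$$
This is a filter with $m_0(0)=2$. The set $\{\frac13,\frac23\}\times\T$ is invariant, and $|m_0|<2$ on it. So it contains a minimal set which is not a cycle, and the cycles alone do not give an orthogonal vector. Theorem \ref{main} supplies the missing compactly supported components.
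\end{example}

\begin{example}\label{exdim}
Let $d=1$ and $A=N\ge4$. Let $F$ be the Cantor set of points whose base $N$ digits all lie in $\{1,2\}$. The set
$$Z=(r^{-1}F\setminus F)\cup\{1/N,\dots,(N-1)/N\}$$
is compact, has dimension $\log2/\log N$, and contains no full fibre of $r$. Choose a smooth $G\ge0$ with zero set $Z$, and put
$$m_0=\sqrt N\,G\Big/\Big(\sum_{j=0}^{N-1}G(\cdot+j/N)^2\Big)^{1/2}.$$
This is a smooth filter with the cycle $\{0\}$. The set $F$ is invariant. It contains no $m_0$-cycle, because each of its points has two preimages where $m_0\ne0$. So the conclusion of Corollary \ref{dimzero} fails for zero sets of arbitrarily small positive dimension.
\end{example}

We finish by showing that the square-Dini condition is optimal. The filter below satisfies all the hypotheses of \cite[Theorem 3.9]{BDP} except the Lipschitz condition.

\begin{theorem}\label{sharp}
Let $\omega$ be continuous, increasing and concave on $[0,1]$, with $\omega(0)=0$ and $\int_0^1\omega(s)^2\,ds/s=\infty$. For $d=1$ and $A=3$ there is a filter $m_0\ge0$ with $m_0(0)=\sqrt3$, with exactly two zeros, and with modulus of continuity $O(\omega)$, such that no spatial representation contains an orthogonal refinable vector with filter $m_0$.
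\end{theorem}

\begin{proof}
We first choose numbers $c_i$ and integers $n_i$, $i\ge1$, such that, with $c_0=1$,
\begin{equation}\label{seq}
c_i\le\frac{c_{i-1}}{16},\qquad n_{i+1}\ge4n_i,\qquad \frac1{n_i}\le c_i\le\omega(3^{-n_i}),\qquad\sum_in_ic_i^2=\infty .
\end{equation}
For large $j$, let $l_j$ be the largest $n$ with $\omega(3^{-n})\ge16^{-j}$. Since $\sum_n\omega(3^{-n})^2=\infty$, we have $\sum_jl_j16^{-2j}=\infty$. Discard the indices with $l_j<16^j$; they contribute a convergent series. Go through the others in increasing order. Keep the first, and then keep $j$ when $l_j\ge4l_{j'}$, where $j'$ is the last index kept. The terms rejected in comparison with $j'$ sum to at most $l_{j'}16^{-2j'}$. So the series over the kept indices diverges, and the kept pairs $(16^{-j},l_j)$ satisfy \eqref{seq}.

Let $f(\xi)=\frac19(3+4\cos2\pi\xi+2\cos4\pi\xi)$. Then $0\le f\le1$, the zeros of $f$ are $\frac13$ and $\frac23$, and $\sum_{j=0}^2f(\xi+j/3)=1$. With $N_0=1$ and $N_i=3^{n_i}+1$, put
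$$G(\xi)=\sum_{i\ge0}c_if(N_i\xi),\qquad\Gamma(\xi)=\Big(\sum_{j=0}^2G(\xi+j/3)^2\Big)^{1/2},\qquad m_0=\frac{\sqrt3\,G}{\Gamma}.$$
All $N_i$ are congruent to $1$ modulo $3$. Hence $\sum_jG(\xi+j/3)=\sum_ic_i$, and so $1/\sqrt3\le\Gamma\le2$. For the same reason $G$ vanishes exactly at $\frac13$ and $\frac23$. Thus $m_0$ is a filter with two zeros, and $m_0(0)=\sqrt3$.

For $0<\delta\le1$ we have $|G(\xi+\delta)-G(\xi)|\le C\sum_ic_i\min(1,N_i\delta)$. The terms with $3^{-n_i}\le\delta$ sum to at most $2\omega(\delta)$. By \eqref{seq}, the numbers $c_i3^{n_i}$ at least double at each step. So the terms with $3^{-n_i}>\delta$ sum to at most $C\delta\,3^{n_i}\omega(3^{-n_i})$, where $i$ is the largest such index. By concavity this is at most $C\omega(\delta)$, and so is the term $i=0$. Therefore $m_0$ has modulus of continuity $O(\omega)$.

Fix $l\ge0$ and take $t=-3^{-l}/2$. Let $i$ be large, let $n_i/2\le n\le n_i-l$, and put $s=-3^{-n}t$. Then $N_is\equiv\frac12+s\pmod1$. Since $f(\xi+\frac12)-f(\xi)=-\frac89\cos2\pi\xi$, we obtain
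$$\Big|G(y+s)-G(y)+\tfrac89c_i\cos2\pi N_iy\Big|\le\sum_{j>i}c_j+C\,3^{-n_i/4}\le\frac{c_i}9 .$$
On each fibre of $r$, the function $\cos2\pi N_iy$ takes a value $\ge\frac12$ and a value $\le-\frac12$. So on each fibre, $G(y+s)-G(y)$ takes a value $\ge c_i/3$ and a value $\le-c_i/3$.

The functions $\Gamma(y)$ and $\Gamma(y+s)$ are constant on the fibre. Use the first of these two points if $\Gamma(y+s)\le\Gamma(y)$, and the second otherwise. At that point $|m_0(y+s)-m_0(y)|\ge\sqrt3\,c_i/6$. The identity in \eqref{real} now gives $\kappa_n\le1-c_i^2/72$ everywhere.

Since $m_0\ge0$, the functions $g_n$ in \eqref{rec} are nonnegative, and $0\le\kappa_n\le1$ for all $n$. Hence
$$0\le\ip{\tau_{3^{-n}t}m_0^{(n)}}{m_0^{(n)}}=\int g_n\le\prod_{j\le n}\|\kappa_j\|_\infty .$$
The intervals $[n_i/2,n_i-l]$ are disjoint and $\sum n_ic_i^2=\infty$, so the product tends to $0$. Thus $\sup_n\|D_{n,t}\|_2^2=2$ for every $t=-3^{-l}/2$. The filter is not tight, and Theorem \ref{iff} completes the proof.
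\end{proof}

\end{document}
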